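# The timing of turning points determines the dynamics of analytic iterative maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic single humped maps are studied through the times at which their trajectories turn, all values of the trajectory being discarded. We prove that these times classify analytic maps up to analytic conjugacy. For fully developed chaos the distribution of the waiting time between turning points is already a complete invariant, and the known turning point frequency $2/3$ is a statement about its first moment. For all other mixing analytic maps with an invariant density, the statistics of the ups and downs of the doubly iterated map is a complete invariant. This holds although the ups and downs do not separate trajectories and the density may have a dense set of singularities. Finally we show that no finite number of iterates suffices for infinitely differentiable maps.

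## 1 Introduction

A turning point of a trajectory is a local maximum or minimum in time. The times at which turning points occur are among the simplest data that can be taken from a one dimensional iterative map, and they do not depend on the calibration of the measuring device. It is natural to ask how much of the dynamical law they retain.

A turning point analysis was developed in [Schmelcher and Diakonos, 1997] for smooth single humped maps whose maximum is sent in two steps onto an unstable fixed point with positive multiplier (SSH maps). There the *values* of the turning points of $f$ and its iterates are used to locate periodic orbits and to read off stability coefficients. For the *times* one result is derived: the frequency $P_{tp}$ of turning points equals $2/3$ for every symmetric map with a symmetric density. Those authors suggest that this frequency might divide the nonsymmetric maps into equivalence classes.

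Several lines of work bear on this suggestion. Half of $P_{tp}$ is the over-rotation number [Blokh and Misiurewicz, 1997], and $P_{tp}$ is a standard ordinal statistic of time series [Bandt, 2023]. Densities of order statistics reveal periodic points [Valsakumar et al, 1998], and order patterns of unbounded length give the entropy [Bandt et al, 2002]. Two topologically conjugate chaotic maps with the same multipliers at all periodic orbits are smoothly conjugate [Shub and Sullivan, 1985, Martens and de Melo, 1999]. Recently it was shown that a mixing interval map is determined by its periodic orbits, by way of the signs of $f^n(x)-x$ for all $n$ [Fuhrmann et al, 2026]. The results in this list that identify a map use positions or multipliers, and iterates of unbounded order.

In the present paper we obtain a complete classification from signs alone, using only $f$ and $f^2$. No topological conjugacy is assumed. We also go beyond the SSH maps, since the orbit of the maximum is arbitrary. The price is analyticity, and we show that smoothness cannot replace it.

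Some of the tools are borrowed. The normal form with constant density goes back to [Györgyi and Szépfalusy, 1984] and [Shub and Sullivan, 1985]. Recovering Taylor coefficients from long stays near an unstable orbit is an idea used for billiards in [De Simoi et al, 2023]. Our control of densities adapts the Markov extension of [Hofbauer, 1979] and the convexity arguments of [Misiurewicz, 1981, Keller, 1990].

The paper is arranged as follows. Section 2 introduces the record of turning points and states the classification. Section 3 treats fully developed chaos. For the remaining maps, Sec. 4 describes the scaling properties of the doubly iterated map, Sec. 5 removes the influence of the invariant density, and Sec. 6 reconstructs the map. Section 7 contains the smooth counterexamples and Sec. 8 a summary.

## 2 The record of turning points and its statistics

Let $f$ have a single maximum at $c$ and put $c_i=f^i(c)$. We consider $f$ as a map of the interval $I=[c_2,c_1]$ to itself, and call it *admissible* if the following conditions hold.

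1. $f$ is real analytic near $I$, its derivative vanishes in $I$ only at $c$, and its Schwarzian derivative is negative on $I\setminus\{c\}$.
2. $f$ is topologically mixing on $I$, and every periodic orbit has a multiplier of modulus greater than one.
3. $f$ preserves an absolutely continuous mixing probability measure $\mu$.

For such a map $\mu$ is the only absolutely continuous invariant probability and has positive entropy [Blokh and Lyubich, 1991]. Its natural extension is a Bernoulli system [Ledrappier, 1981]. By topological mixing, the images of any interval eventually cover any given compact part of the interior of $I$. Hence the preimages of $c$ are dense, and no proper subinterval is invariant under an iterate of $f$.

These conditions describe the typical chaotic situation. In the logistic family, almost every map without a stable cycle has an invariant density [Lyubich, 2002]. Its return map to the band containing $c$ is then admissible, after a reflection if necessary.

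We call $f$ *full* if $c_3=c_2$. This is the SSH case of fully developed chaos. We write $x_F$ for the fixed point to the right of $c$, and

$$L:[c_3,c_1]\to[c_2,c],\qquad R:I\to[c,c_1]$$

for the two inverse branches of $f$. The left branch has no fixed point other than $c_2$ in the full case, since such a point would bound an invariant interval.

Along a trajectory of $f^k$ we write the letter $U$ for a step up and $D$ for a step down. We call the resulting sequence the *record* of $f^k$. Maxima are the places where $UD$ occurs and minima those where $DU$ occurs, so the record states exactly when the trajectory turns, and in which sense. The *law* of the record is the list of the probabilities $P(w)$ of its finite words $w$ when the initial point has distribution $\mu$. These are the frequencies of the words along a typical trajectory.

The record loses information about the trajectory. For the logistic map $4x(1-x)$, the points $x$ and $1-x$ in $(\frac14,\frac34)$ have the same record. For any admissible map, two points near $c$ with the same image have the same record under $f$ and under $f^2$. We are therefore dealing with a nongenerating partition, of the kind discussed in [Bollt et al, 2000].

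A point above $x_F$ is mapped below $x_F$, so $DD$ never occurs in the record of $f$. That record is a succession of *ascents*, the maximal runs of the letter $U$, separated by single steps down. The length $\Lambda$ of an ascent is the waiting time from a minimum to the next maximum.

Two maps will be called *equivalent* if they are conjugate by an increasing homeomorphism that is an analytic diffeomorphism between the interiors of their intervals. Our main result is the following.

**Theorem 1.** *Two admissible maps $f$ and $\tilde f$ are equivalent if and only if the records of $f$ and $\tilde f$ have the same law and the records of $f^2$ and $\tilde f^2$ have the same law. More precisely:*

*(a) A map is full if and only if $\Lambda$ is unbounded. Two full maps with the same distribution of $\Lambda$ are equivalent.*

*(b) Two maps that are not full are equivalent if the records of their second iterates have the same law.*

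One direction is immediate. An equivalence carries $\mu$ to an absolutely continuous invariant measure, hence to $\tilde\mu$, and it preserves all records. The other direction follows from (a) and (b), which we now derive.

## 3 The distribution of waiting times for fully developed chaos

If $f$ is not full, $f(x)-x$ has a positive minimum on $[c_2,L(x_F)]$, while the points of $(L(x_F),x_F)$ have records beginning with $UD$. Thus $\Lambda$ is bounded.

Now let $f$ be full, rescale $I$ to $[0,1]$, and put $M(x)=\mu([0,x])$. The record of $x$ begins with $U^n$ exactly when $0<x<L^{n-1}(x_F)$. Therefore

$$u_n:=P(U^n)=M\big(L^{n-1}(x_F)\big),\qquad n\ge1. \tag{1}$$

Every letter $D$ is followed by an ascent, so

$$P(\Lambda\ge n)=\frac{P(DU^n)}{P(D)}=\frac{u_n-u_{n+1}}{1-u_1}.$$

Summation over $n$ gives $\langle\Lambda\rangle=u_1/(1-u_1)$, and hence

$$u_n=\frac{\sum_{m\ge n}P(\Lambda\ge m)}{1+\langle\Lambda\rangle},\qquad P_{tp}=\frac{2}{1+\langle\Lambda\rangle}. \tag{2}$$

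We next show that $f$ becomes analytic up to the boundary in the coordinate $M$. Let $\ell$ be the order of the maximum, an even integer, and set

$$\chi(\theta)=\frac{\sin^\ell(\pi\theta/2)}{\sin^\ell(\pi\theta/2)+\cos^\ell(\pi\theta/2)}.$$

There is an odd increasing homeomorphism $F$ of the real line with

$$\chi\circ F=f\circ\chi,\qquad F(\theta+2)=F(\theta)+4.$$

At the points where $F$ takes an integer value, either $f\circ\chi$ or $1-f\circ\chi$ vanishes to order exactly $\ell$. Taking $\ell$-th roots shows that $F$ is analytic with $F'>0$ at these points, as it is at all others. It thus induces an analytic covering of degree two of the circle $\mathbb R/2\mathbb Z$. The multiplier of the fixed point $0$ is $f'(0)^{1/\ell}>1$. The multipliers of the other periodic orbits are, up to sign, multipliers of $f$.

A $C^2$ circle covering of degree two, without critical points and with all periodic orbits hyperbolic repelling, has an expanding iterate [Mañé, 1985]. An analytic expanding map has a unique invariant density, which is positive and analytic [Krzyżewski, 1982]. By uniqueness the density of $F$ is even, and $\chi$ carries it to $\mu$.

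Let $H$ be the primitive of this density, scaled so that $H(0)=0$ and $H(1)=1$. Then $H=M\circ\chi$ on $[0,1]$, so $M$ is an analytic diffeomorphism of $(0,1)$. Moreover

$$\Gamma=H\circ F^{-1}\circ H^{-1}$$

is analytic on the whole real line, with $\Gamma(0)=0$ and $\Gamma(t+4)=\Gamma(t)+2$.

The normal form $T=M\circ f\circ M^{-1}$ has the left inverse branch $\Gamma$. Since $T$ preserves Lebesgue measure, its right inverse branch is $1-t+\Gamma(t)$. Hence $\Gamma$ determines $T$. Equation (1) now says that the $u_n$ are positive, decrease to zero, and satisfy

$$\Gamma(u_n)=u_{n+1}. \tag{3}$$

In particular $\Lambda$ is unbounded.

Suppose that two full maps have the same distribution of $\Lambda$. By Eq. (2) they have the same $u_n$. By Eq. (3) the analytic functions $\Gamma$ and $\tilde\Gamma$ agree on a sequence accumulating at $0$, so they coincide. Thus $\tilde M^{-1}\circ M$ is an equivalence, and part (a) is proved.

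For a symmetric map with a symmetric density, $T$ is symmetric, which forces $\Gamma(t)=t/2$. Then $P(\Lambda=n)=2^{-n}$, so $\langle\Lambda\rangle=2$ and $P_{tp}=2/3$. This recovers the universal frequency, and we can now add a converse.

**Corollary.** *A full admissible map is equivalent to the logistic map if and only if $P(\Lambda=n)$ is a geometric sequence for all large $n$.*

Indeed, in that case $u_{n+1}=ru_n$ for large $n$. Hence $\Gamma(t)=rt$ identically, and $\Gamma(4)=2$ gives $r=\frac12$.

The frequency alone is not enough. Take

$$\Gamma(t)=\tfrac t2+\varepsilon\sin(3\pi t/2),$$

put $F=\Gamma^{-1}$, and define $f$ by $f\circ\chi=\chi\circ F$ with $\ell=2$. For small $\varepsilon$ this is an admissible perturbation of the logistic map, with the same invariant density. It has $u_1=\frac23$, and so $P_{tp}=\frac23$. But $u_2=\frac13$ and $u_3=\frac16+\varepsilon$, so these maps are pairwise inequivalent.

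## 4 The doubly iterated map and its scaling properties

When $f$ is not full, the preceding argument fails twice. The ascents are bounded, and the invariant density is in general nowhere analytic. The first difficulty is met by passing to $S=f^2$, whose record has arbitrarily long runs near $x_F$. In Secs. 4 to 6 the map $f$ is not full, and all records are records of $S$.

We have $c_2<c_3<x_F$, because otherwise $f$ would exchange $[c_2,x_F]$ and $[x_F,c_1]$.

The map $S$ has exactly three fixed points. The increasing map $L$ has no fixed point, so neither has $L^2$. The only fixed point of $R^2$ is $x_F$, since two of them would bound an invariant interval. Finally

$$\delta=R\circ L$$

decreases from $\delta(c_3)=c_1$ to $\delta(c_1)=R(c)$. It therefore has a single fixed point $q\in(R(c),c_1)$, which forms an orbit of period two with $q_-=L(q)<c$.

Put $\lambda=|f'(x_F)|$ and $\kappa=\lambda^2$. All orbits of $R$ converge to $x_F$. The Koenigs coordinate

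$$y=\varphi(x)=\text{const}\cdot\lim_{n\to\infty}(-\lambda)^n\big(R^n(x)-x_F\big)$$

is therefore defined on all of $I$. We choose the positive constant so that $\varphi(q_-)=-1$.

The identity $\varphi=-\lambda\,\varphi\circ R$ extends the local linearization at $x_F$. It shows that $\varphi$ is an increasing homeomorphism and an analytic diffeomorphism in the interior of $I$. Since $|R'|$ tends to infinity at $c_1=R(c_2)$, it also shows that $\varphi'$ tends to infinity at $c_1$ and at $c_2$.

We keep the same names for points and maps in the new coordinate, and write $b=c_1$. Then

$$R(y)=-\frac y\lambda,\qquad x_F=0,\qquad c=-\frac b\lambda,\qquad c_2=-\lambda b,\qquad q=\frac1\lambda. \tag{4}$$

The map is described completely by $\lambda$ and by $L$, which is increasing and analytic on $(c_3,b)$. The point $c_3$ is interior, and $L$ sends it to the endpoint $c_2$, where $\varphi'$ is infinite. Consequently

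$$|\delta'(y)|=L'(y)/\lambda\longrightarrow\infty\qquad\text{as } y\downarrow c_3. \tag{5}$$

The sign of $S(y)-y$ changes at each of the three fixed points, and $S(b)<b$. Thus the letter is $U$ on $[c_2,-1)$ and $(0,q)$, and it is $D$ on $(-1,0)$ and $(q,b]$.

On $[c,b/\kappa]$ we have $S(y)=\kappa y$. On $[b/\kappa,b]$ the map $S=\delta^{-1}$ decreases through its fixed point $q$, and on $[-1,c]$ it decreases from its fixed point $-1$. A point of $(b/\kappa,q)$ therefore has the letters $UD$, and a point of $(-1,c)$ has the letters $DU$.

Write $[w]$ for the set of points whose record begins with $w$. It is a finite union of intervals, and we ignore finite sets of points. Induction on $n$ gives the scaling laws

$$[U^n]\cap\{y>0\}=(0,q\kappa^{1-n}),\qquad [D^n]\cap\{y<0\}=(-\kappa^{1-n},0). \tag{6}$$

On these intervals $S^{n-1}(y)=\kappa^{n-1}y$.

An increasing run can spend only a bounded number of steps in $[c_2,-1)$. Points close to $-1$ leave this interval at once, and on the rest of it $S(y)-y$ has a positive minimum. Hence there is an $n_0$ such that

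$$S^{n_0}\big([U^{n_0+1}]\big)\subset(0,q). \tag{7}$$

## 5 Dynamical information contained in the past of the record

We turn to the second difficulty. The singularities of the density lie along the orbit of $c$ and may accumulate at $x_F$, so conditioning on a long run need not produce a regular distribution. We remove them by conditioning on the earlier part of the record as well.

Fix two maps $f,\tilde f$ that are not full and whose records have the same law. Extend the trajectories of $S$ to stationary sequences $(x_n)_{n\in\mathbb Z}$, with letters $\omega_n$. For an event $B$ depending on the letters with $n<0$, define its *state* by

$$\nu_B(\,\cdot\,)=P(B,\ x_0\in\cdot\,).$$

Let $Bw$ be the event that $B$ occurs $|w|$ steps earlier and is followed by the word $w$. Then

$$P(Bw)=\nu_B([w]),\qquad \nu_{Bw}=S^{|w|}_*\big(\nu_B|_{[w]}\big). \tag{8}$$

The probabilities in Eq. (8) are the same for both maps, although the states need not be.

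Call a measure *regular* if, on each component of the complement of some finite set, its density is either zero or continuous and positive. By Eq. (8), if $\nu_B$ is regular then so is $\nu_{Bw}$.

**Lemma 1.** *There is an event $B$ with $P(B)>0$ whose state is regular for both maps.*

*Proof.* We work in the original coordinate $x$. Let $Q$ consist of the endpoints of $I$, the critical points of $S$ and the fixed points of $S$. As a point tends to $z\in Q$ from one side, its record converges to an infinite word, which we call a boundary word. The two maps together have finitely many boundary words.

The record is a nonconstant factor of a Bernoulli system, so it is ergodic and has entropy $h>0$. By the Shannon–McMillan–Breiman theorem, almost surely the word $\omega_{-j}\cdots\omega_{-1}$ has probability less than $e^{-hj/2}$ for all large $j$. Each boundary word has only one prefix of length $j$. By the Borel–Cantelli lemma, almost surely $\omega_{-j}\cdots\omega_{-1}$ is a prefix of a boundary word for only finitely many $j$.

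Hence, for some $k$, the event $B$ that this happens for no $j>k$ has positive probability. Let $B^{(n)}$ be the event that it happens for no $j$ with $k<j\le n$. These events decrease to $B$.

Now fix one of the maps. An $n$-cylinder is a component $Z$ of $I\setminus\bigcup_{i<n}S^{-i}Q$. On $Z$ the first $n$ letters are constant and $S^n$ is a diffeomorphism. For $n>k$, call $Z$ good if these letters form a word allowed by $B^{(n)}$.

Let $e$ be an endpoint of a good cylinder. Then $S^i(e)\in Q$ for some $i<n$, and the last $n-i$ of the $n$ letters form a prefix of a boundary word. Therefore $n-i\le k$, and $S^n(e)$ belongs to the finite set

$$E=\bigcup_{j=1}^kS^j(Q),$$

which does not depend on $n$. It follows that each component $K$ of $I\setminus E$ is either contained in $S^n(Z)$ or disjoint from it.

Let $\rho$ be the density of $\mu$ and $\rho_n$ its average over the $n$-cylinders. Their lengths tend to zero uniformly, so $\rho_n\to\rho$ in $L^1$. Restrict $\rho_n$ to the good cylinders and transport it by $S^n$. The resulting density $\psi_n$ differs from that of $\nu_B$, in $L^1$, by at most

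$$\|\rho_n-\rho\|_1+P(B^{(n)}\setminus B)\longrightarrow0.$$

On $K$ the function $\psi_n$ is a nonnegative combination of functions $|g'|$, where each $g$ is an inverse branch of $S^n$ defined on all of $K$. Such a branch has positive Schwarzian derivative, so $|g'|^{-1/2}$ is positive and concave. This gives

$$|\psi_n'(x)|\le\frac{2\,\psi_n(x)}{\operatorname{dist}(x,\partial K)},\qquad x\in K.$$

Thus $\psi_n$ either vanishes on $K$, or its logarithm is locally Lipschitz there, uniformly in $n$. An $L^1$ limit of such functions is either zero or continuous and positive on $K$. ∎

Further conditioning turns this state into a pure power law. We return to the coordinate $y$.

**Lemma 2.** *There are events $B_n$ with $P(B_nU)>0$ and the following property. For each of the two maps, the normalized restriction of $\nu_{B_n}$ to $[U]$ converges in total variation to*

$$dm=q^{-\beta}\,d(y^\beta)\quad\text{on }(0,q),$$

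*where $\beta\in(0,1]$ may depend on the map.*

*Proof.* For the map $f$, the state of the event $B$ of Lemma 1 has positive density on some interval. By mixing, a part of this interval lying in a single cylinder is mapped by an iterate of $S$ onto an interval $(0,\varepsilon)$. If $v$ is the word of that cylinder, Eq. (6) gives $P(BvU^n)>0$ for all $n$. The same then holds for $\tilde f$. Take $n_0$ large enough for both maps.

For either map, the state of $BvU^{n_0}$ restricted to $[U]$ is regular, and by Eq. (7) it is carried by $(0,q)$. It charges every interval $(0,\varepsilon)$, so its density is continuous and positive on one of them. By Eq. (6), $N$ further letters $U$ select $(0,q\kappa^{-N})$ and expand it linearly onto $(0,q)$. For large $N$, the state of

$$B'=BvU^{n_0+N},$$

restricted to $[U]$, therefore has a continuous positive density on all of $(0,q)$, for both maps.

Now put $B''=B'UDU^{n_0}$. On a small interval $(0,\varepsilon)$ the density of its state is a finite sum over those inverse branches $g$ of $S^{n_0+2}$ that take values in $(0,q)\cap[UDU^{n_0}]$. There is at least one, namely $g(y)=\delta(\delta(\kappa^{-n_0}y))$.

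For each such branch the limit $g(0+)$ lies in the open interval $(0,q)$. It is not $q$, because $q$ is fixed and $g(0+)$ is mapped to $0$. It is not $0$, because small positive points have the letters $UU$.

Let $d$ be the local degree of the analytic map $S^{n_0+2}$ at $g(0+)$. The contribution of $g$ is asymptotic to a positive multiple of $y^{1/d-1}$ as $y\downarrow0$. The whole density is therefore asymptotic to $Cy^{\beta-1}$, where $C>0$ and $\beta$ is the smallest of the numbers $1/d$.

Finally take $B_n=B''U^n$. By Eqs. (6) and (7), its state restricted to $[U]$ is obtained by expanding the part of $\nu_{B''}$ on $(0,q\kappa^{-n})$ linearly onto $(0,q)$. After normalization it converges to $m$. ∎

For every word $w$ we conclude that

$$m([Uw])=\lim_{n\to\infty}\frac{P(B_nUw)}{P(B_nU)}=\tilde m([Uw]). \tag{9}$$

The invariant densities no longer appear on either side.

## 6 Reconstruction of the map from its turning points

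We apply Eq. (9) to a maximum followed by a long decreasing run. For a word $w$, possibly empty, put

$$J_w=(-1,0)\cap[Dw].$$

Suppose that $y\in(0,q)$ has a record beginning with $UD^{j+2}w$. Then $S(y)\in(q,b]$, so $t=S^2(y)$ lies below $q$. Since $t$ has the letter $D$, it is negative, and Eq. (6) gives $t\in\kappa^{-j}J_w$.

Conversely, let $j$ be so large that $-\kappa^{-j}>c_3$. Each $t\in\kappa^{-j}J_w$ then arises from $S(y)=\delta(t)$, and so from exactly two such points,

$$y=\delta(\delta(t))\qquad\text{and}\qquad y=\delta(t)/\kappa.$$

The first increases with $t$ and the second decreases. Therefore

$$m\big([UD^{j+2}w]\big)=\int_{\kappa^{-j}J_w}G'(t)\,dt,\qquad G(t)=q^{-\beta}\Big[\delta(\delta(t))^\beta-\big(\delta(t)/\kappa\big)^\beta\Big]. \tag{10}$$

The function $G$ is analytic on $(c_3,q)$, an interval containing $0$, and both terms of $G'$ are positive. By Eq. (5), $G'(t)\to\infty$ as $t\downarrow c_3$. Hence $G$ is not a polynomial. In its Taylor series $\sum G_nt^n$ at $0$ we thus have $G_1>0$, and the set

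$$\mathcal N=\{n\ge1:\ G_n\ne0\}$$

is infinite. This is where we use that the nonlinearity of the maximum is visible inside the interval.

For large $j$, Eq. (10) becomes the convergent expansion

$$m\big([UD^{j+2}w]\big)=\sum_{n\ge1}G_n\,M_n(w)\,\kappa^{-jn},\qquad M_n(w)=\int_{J_w}n\,t^{n-1}dt. \tag{11}$$

By Eq. (9) the left side is the same for both maps.

First take the empty word, for which $M_n=(-1)^{n+1}$. The ratio of the values of (11) at $j$ and $j+1$ tends to $\kappa$. Hence $\kappa=\tilde\kappa$ and $\lambda=\tilde\lambda$. The two power series in $\kappa^{-j}$ then agree on a sequence tending to zero, so $G_n=\tilde G_n$ for all $n\ge1$. For an arbitrary word the same argument gives

$$M_n(w)=\tilde M_n(w)\qquad\text{for all } n\in\mathcal N. \tag{12}$$

Both $J_w$ and $\tilde J_w$ are finite unions of intervals in $(-1,0)$. If they differed by more than a finite set, we would have

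$$M_n(w)-\tilde M_n(w)=\sum_i a_i\,e_i^{\,n}$$

for all $n\ge1$. Here the sum is finite and nonempty, the $e_i$ are distinct negative endpoints, and the $a_i$ are nonzero integers. The term with the largest $|e_i|$ dominates, so the sum is nonzero for all large $n$. This contradicts Eq. (12), since $\mathcal N$ is infinite. Thus

$$J_w=\tilde J_w\qquad\text{for every word } w. \tag{13}$$

The probabilities of words have now given us the *positions*, in the Koenigs coordinate, of the points that produce them.

It remains to read off $L$. Take $w=UD^r$ with $r\ge2$. A point $y\in(-1,0)$ lies in $J_w$ exactly when $z=S(y)$ lies in $[c_2,-1)$ and $s=S(z)$ lies in $[D^r]$.

Each such $z$ has the preimage $z/\kappa\in[c,0)$, and any other preimage in $(-1,0)$ lies to the left of $c$. So $\sup J_w$ is $1/\kappa$ times the supremum of the possible $z$.

Since $z$ lies on the left branch, it equals $L(R(s))$ or $L(L(s))$. All values of the first kind are at least as large as those of the second, and they increase as $s$ decreases. By Eq. (6) the infimum of $[D^r]$ is $-\kappa^{1-r}$, which $R$ maps to $\lambda^{1-2r}$. This number is less than $q$, so its image under $L$ is indeed less than $-1$. We obtain

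$$\sup J_{UD^r}=\frac{1}{\kappa}\,L\big(\lambda^{1-2r}\big). \tag{14}$$

By Eqs. (13) and (14), $L$ and $\tilde L$ agree on a sequence converging to $0$. Both are analytic on intervals containing $0$ in their interior, so they agree on the common part of these intervals.

The intervals themselves coincide. If $b<\tilde b$, then

$$-b/\lambda=L(b)=\tilde L(b)<\tilde L(\tilde b)=-\tilde b/\lambda,$$

which is impossible. By symmetry $b=\tilde b$, and Eq. (4) gives $c_2=\tilde c_2$. The left endpoints are the points where the strictly increasing functions $L$ and $\tilde L$ reach this common value, so $c_3=\tilde c_3$.

The two maps therefore have the same inverse branches in their Koenigs coordinates, and $\tilde\varphi^{-1}\circ\varphi$ is an equivalence. This proves part (b) and completes the proof of Theorem 1.

## 7 Turning point statistics of smooth maps

Both reconstructions end with an analytic continuation. We now show that this step cannot be replaced by the use of finitely many further iterates.

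**Theorem 2.** *For every $K$ there is an infinite dimensional family of $C^\infty$ full maps, containing the logistic map and satisfying all conditions of admissibility except analyticity, with the following properties. No two of its members are conjugate by an increasing absolutely continuous homeomorphism. Yet the joint law of the signs of $x_{n+k}-x_n$, for $n\ge0$ and $1\le k\le K$, along trajectories $x_{n+1}=f(x_n)$ is the same for all members.*

*Proof.* Let $T_0$ be the tent map. Choose $a=\frac23\,2^{-r}$ with $r\ge3$ and $(2^K+2)a<\frac12$, and put

$$V=\big(\tfrac12-a,\tfrac12+a\big),\qquad W=T_0(V)=(1-2a,1].$$

The endpoints of $V$ have the orbit $1-2a,\,4a,\dots,\frac13,\frac23,\frac23,\dots$, which never enters $V$.

It follows that, up to a null set, $[0,1]$ is partitioned into $V$ and intervals that are mapped affinely onto $V$ at their first entry. We call all of these intervals cells. Up to a null set, $W$ is a union of cells.

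Let $u$ be a $C^\infty$ function with compact support in the interior of $W$ and small $C^3$ norm. Define $T_u$ by the inverse branches

$$t/2+u(t)\qquad\text{and}\qquad 1-t/2+u(t).$$

This map is expanding and preserves Lebesgue measure. It agrees with $T_0$ outside $V$, so it has the same cells, and it carries the uniform distribution on $V$ to the uniform distribution on $W$.

Start from a uniformly distributed point. Given the cells visited up to an entry into $V$, the entry point is uniform in $V$, and its image is uniform in $W$. By induction over the entries, the law of the sequence of visited cells does not depend on $u$.

For $1\le k\le K$ the set $T_u^k(V)$ lies in $W\cup[0,2^Ka)$, which is disjoint from $V$. So neither $V$ nor any other cell contains a periodic point of period at most $K$. The same is true for $T_{su}$ with $0\le s\le1$. By continuity in the point and in $s$, the sign of $T_u^k(t)-t$ is constant on each cell and independent of $u$. The joint law of the signs is therefore independent of $u$.

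Put $f_u=\chi\circ T_u\circ\chi^{-1}$ with $\chi(t)=\sin^2(\pi t/2)$. This map equals the logistic map outside a compact set that avoids $0$, $\frac12$ and $1$. It is thus $C^\infty$, and for small $u$ its Schwarzian derivative is negative. The mixing properties and the instability of the periodic orbits follow from those of the expanding map $T_u$.

All $f_u$ have the same positive invariant density, and no other absolutely continuous invariant probability. An increasing absolutely continuous conjugacy between two of them must preserve this density, and so it is the identity. Hence different $u$ give nonconjugate maps. ∎

## 8 Summary and Outlook

We have determined the equivalence classes defined by the timing of turning points. For analytic single humped maps in a mixing chaotic state, the laws of the records of $f$ and $f^2$ fix the map up to an analytic change of coordinate. In particular they fix its order of periodic orbits on the interval and the multipliers of all its interior periodic orbits.

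For fully developed chaos the distribution of one waiting time is sufficient. The universal frequency $2/3$ expresses only its mean, while a geometric tail characterizes the class of the logistic map. For the other maps, conditioning on the past of the record removes the singularities of the density. Long decreasing runs then yield infinitely many moments of the sets $J_w$, and these sets determine the map. Among $C^\infty$ maps the classification fails for every finite number of iterates.

Three questions are left open. We do not know whether the record of $f$ alone classifies the admissible maps that are not full. We have not treated maps with several humps, where several fixed points can contribute to the same long run. Finally, Theorem 1 concerns exact probabilities, and we have not determined how accurately a map can be recovered from a record of finite length.
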